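\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}

\title[Strong approximation for groupic varieties]
{A short proof of strong approximation with Brauer-Manin obstruction for groupic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
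The theorem of Cao and Xu on strong approximation with Brauer-Manin obstruction for smooth groupic varieties is deduced directly from class field theory and the classical theorems on simply connected groups. The proof assumes no earlier case of strong approximation with Brauer-Manin obstruction, and it uses neither descent theory nor the formal lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Strong approximation for semi-simple simply connected groups goes back to Eichler, Kneser, Platonov and others (see Chapter 7 in \cite{PR}). It fails for tori and for the remaining semi-simple groups, and Colliot-Th\'el\`ene and Xu in \cite{CTX} proposed to explain such failures by the Brauer-Manin pairing. This was carried out for semi-simple groups in \cite{CTX}, for tori by Harari in \cite{Ha08}, for connected linear algebraic groups by Demarche in \cite{D}, for groups of multiplicative type by Wei and Xu in \cite{WX}, and for homogeneous spaces with connected stabilizers by Borovoi and Demarche in \cite{BD}. Cao and Xu went beyond homogeneous spaces. They treated toric varieties in \cite{CX}, and then all smooth equivariant partial compactifications $X$ of a connected linear algebraic group $G$ in \cite{CX1}. The latter result is Theorem \ref{main} below.

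The proof in \cite{CX1} lifts the action to a universal torsor, and fibers a subvariety of this torsor over the complement of a subset of codimension at least two in an affine space. Wei in \cite{Wei} developed this approach by means of open descent. The simplest proof that we know of is due to Cao (see \S 4 in \cite{Cao}, where more general open orbits are allowed). It reduces the problem from $X$ to $G$ with three tools: the invariant Brauer subgroup, the openness of the map from the adelic points of $G$ to the dual of its algebraic Brauer group, and Harari's formal lemma in \cite{Ha94}. All these proofs take the case $X=G$ from \cite{D} or \cite{BD}. That case is itself a substantial theorem, obtained in \cite{D} from abelianized Galois cohomology and arithmetic duality for complexes of tori.

We do not reduce to $G$, but to a smaller open subset $U$ which need not be stable under $G$. Some central extension $H$ of $G$ with simply connected semi-simple part has a section over such a $U$, and this gives a morphism $f$ from $U$ to the maximal quotient torus $T$ of $H$. The classical theorems apply to the fibers of $H\to T$ over rational points. So it is enough to find an adelic point of $U$, close to the given point of $X$, whose image under $f$ is nearly rational. For an arbitrary morphism to a torus, Tate-Nakayama duality and Dirichlet's theorem provide such a point, with one auxiliary prime for each boundary divisor (see Proposition \ref{key}). The Brauer groups of $G$ and $H$ never appear, none of the three tools above is needed, and the case $X=G$ is proved along with the rest. The deep results that we quote, Theorems \ref{classical} and \ref{cft}, are in textbooks and underlie the earlier proofs as well.

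Several ideas are borrowed. The group $H$ is a $z$-extension in the sense of Langlands and Kottwitz (see \S 1 in \cite{Ko}), and reduction to a quotient torus occurs in \cite{D} and \cite{BD}. Absorbing an error into an open adelic subgroup is the device of \cite{WX} and of \S 4 in \cite{Cao}. The torus attached to the boundary divisors is used in \cite{CX} and \cite{CX1}. Lemma \ref{rel} is a finite form of Proposition 3.4 in \cite{CX}, in the spirit of \cite{WX}. Moving a point towards the boundary at auxiliary primes is the mechanism behind the formal lemma, and Proposition \ref{key} is a statement of that type which admits a short direct proof.

We use the notation of \cite{CX1}. Throughout, $k$ is a number field with algebraic closure $\bar k$, set of primes $\Omega_k$ and set of archimedean primes $\infty_k$. The completions are $k_v$, with rings of integers $O_v$ for finite $v$, and $k_\infty=\prod_{v\in\infty_k}k_v$. The adeles and the finite adeles are $\A_k$ and $\A_k^f$. Varieties are reduced, separated and of finite type. For a variety $X$ over $k$, put
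$$ \Br(X)=H^2_{\text{\'et}}(X,\Gm), \ \ \ \Br_1(X)=\ker[\Br(X)\to\Br(X_{\bar k})], \ \ \ X(\A_k)_\bullet=\pi_0(X(k_\infty))\times X(\A_k^f), $$
where $\pi_0$ is the discrete set of connected components. A subset $B$ of $\Br(X)$ cuts out
$$ X(\A_k)^B=\Big\{(x_v)\in X(\A_k): \ \sum_{v\in\Omega_k}\inv_v(\xi(x_v))=0 \ \text{ for all } \xi\in B\Big\}. $$
The condition depends only on the image of $(x_v)$ in $X(\A_k)_\bullet$, so it also defines $X(\A_k)_\bullet^B$.

\begin{definition}\label{sa}
Strong approximation with respect to $B$ off $\infty_k$ holds for $X$ when the image of $X(k)$ is dense in $X(\A_k)_\bullet^B$.
\end{definition}

\begin{definition}\label{gv}
For a connected linear algebraic group $G$ over $k$, a $G$-groupic variety is a geometrically integral variety $X$ which contains $G$ as an open subset and carries an action $G\times_k X\to X$ extending the multiplication of $G$.
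\end{definition}

We write $R_u(G)$ for the unipotent radical, $G^{red}$ for $G/R_u(G)$, and $G^{sc}$ for the simply connected covering of the derived group of $G^{red}$. A simple factor means an almost $k$-simple factor. The character module of a torus $T$ is $T^*$. A torus is quasi-trivial when its character module is a permutation module.

We shall prove the following statement, which is Theorem 1.3 in \cite{CX1}.

\begin{thm}[Cao-Xu]\label{main}
Let $G$ be a connected linear algebraic group over a number field $k$ such that $G'(k_\infty)$ is non-compact for every non-trivial simple factor $G'$ of $G^{sc}$. Then strong approximation with respect to $\Br_1(X)$ off $\infty_k$ holds for every smooth $G$-groupic variety $X$ over $k$.
\end{thm}

The group $H$ and its fibers over $T$ are described in \S\ref{prel}. Morphisms to tori are studied in \S\ref{tori}, where no group action is involved. The two are put together in \S\ref{pf}. The variant off other finite sets of primes in \S 5 of \cite{CX1} is not considered here.

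\section{Preliminary on linear algebraic groups}\label{prel}

This section contains the facts on groups needed later, all of which are well known. We begin with the construction of a $z$-extension.

\begin{lem}\label{z}
For any connected linear algebraic group $G$ over $k$, there are surjective homomorphisms of connected linear algebraic groups
$$ G\xleftarrow{\ \rho\ } H\xrightarrow{\ \psi\ } T $$
such that $T$ is a torus, $\ker(\psi)$ is an extension of $G^{sc}$ by $R_u(G)$, and $\rho$ has a section $s:U\to H$ over a dense open subset $U$ of $G$.
\end{lem}

\begin{proof}
Let $Z$ be the connected center of $G^{red}$, and $\mu$ the kernel of the central isogeny $G^{sc}\times Z\to G^{red}$. The character module of $\mu$ is a quotient of a permutation module, so $\mu$ embeds in a quasi-trivial torus $Q$. With $\mu$ embedded diagonally, put
$$ H'=(G^{sc}\times Z\times Q)/\mu . $$
Both $Q$ and $G^{sc}$ inject into $H'$ as normal subgroups. One has $H'/Q=G^{red}$, and $T=H'/G^{sc}$ is a torus because it is a quotient of $Z\times Q$.

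Let $H=G\times_{G^{red}}H'$, let $\rho$ be the first projection, and let $\psi$ be the composite $H\to H'\to T$. Then $\ker(\psi)$ is as stated and $\ker(\rho)=Q$. Hilbert 90 and Shapiro's lemma give $H^1(k(G),Q)=0$. Hence the generic fiber of $\rho$ has a rational point, which spreads out to $s$.
\end{proof}

The next theorem consists of the Hasse principle of Kneser, Harder and Chernousov, Cartan's connectedness theorem, and the strong approximation theorem of Kneser and Platonov (see Theorem 6.6, Proposition 7.6 and Theorem 7.12 in \cite{PR}).

\begin{thm}\label{classical}
Let $G_1$ be a semi-simple simply connected group over $k$.

(1) A $G_1$-torsor over $k$ with a $k_v$-point for every $v\in\Omega_k$ has a $k$-point.

(2) The group $G_1(k_\infty)$ is connected.

(3) If $G'(k_\infty)$ is non-compact for every non-trivial simple factor $G'$ of $G_1$, then $G_1(k)$ is dense in $G_1(\A_k^f)$.
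\end{thm}

\begin{cor}\label{fiber}
Let $G$ be as in Theorem \ref{main} and $\psi$ as in Lemma \ref{z}. Let $F=\psi^{-1}(t)$ with $t\in T(k)$. If $F(\A_k)\neq\emptyset$, then $F(k_\infty)$ is connected and $F(k)$ is dense in $F(\A_k^f)$.
\end{cor}

\begin{proof}
The $G^{sc}$-torsor $F/R_u(G)$ has a $k$-point by Theorem \ref{classical} (1). This point lifts to $F(k)$ because $H^1(k,R_u(G))=1$, so $F\cong\ker(\psi)$. By the Levi decomposition (see Theorem 2.3 in \cite{PR}), the variety $\ker(\psi)$ is the product of $G^{sc}$ and the affine space $R_u(G)$. Now apply Theorem \ref{classical} (2) and (3) and the density of $k$ in $\A_k^f$.
\end{proof}

\section{Pull-back of Brauer classes from tori}\label{tori}

We first state what is needed from class field theory. For each finite prime $w$ of a number field, fix a uniformizer $\varpi_w$ and view it as an idele whose other components are $1$. Parts (1) and (2) below are the existence theorem and Dirichlet's theorem (see VI (6.1) and VII (13.2) in \cite{Neu}; the primes of local degree greater than one have density zero). Part (3) is Tate-Nakayama duality (see (3.1.5) and \S 8.1 in \cite{NSW}).

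\begin{thm}\label{cft}
Let $E$ be a number field and $J$ an open subgroup of $\A_E^\times$ containing $E^\times$.

(1) There is a finite extension $L/E$ with $N_{L/E}(\A_L^\times)\subset J$.

(2) Every coset of $J$ contains $\varpi_w$ for infinitely many primes $w$ of local degree one over $\mathbb Q$.

(3) Let $L/k$ be a finite Galois extension with group $\Gamma$, let $C_L=\A_L^\times/L^\times$, and let $M$ be a $\Gamma$-module which is free of finite rank over $\mathbb Z$. Then the cup product
$$ \widehat H^0(\Gamma,\Hom(M,C_L))\times H^2(\Gamma,M)\longrightarrow H^2(\Gamma,C_L)\xrightarrow{\ \inv\ }\mathbb Q/\mathbb Z $$
is a perfect pairing of finite groups. On classes coming from $H^2(\Gamma,\A_L^\times)$, the map $\inv$ is the sum of the local invariants.
\end{thm}

For a torus $T$ over $k$, the inclusion $T^*\subset\bar k[T]^\times$ gives a map $H^2(k,T^*)\to\Br_1(T)$, through which we regard any $b\in H^2(k,T^*)$ as a Brauer class. The value of $b$ at $t_v\in T(k_v)$ is the cup product $t_v\cup b\in\Br(k_v)$.

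\begin{lem}\label{rel}
Let $\phi:P\to T$ be a homomorphism of tori over $k$ with $P$ quasi-trivial, and let $V$ be an open subgroup of $T(\A_k)$. Then the kernel of $\phi^*:H^2(k,T^*)\to H^2(k,P^*)$ contains a finite subgroup $B$ such that
$$ T(\A_k)^B\subset T(k)\cdot V\cdot\phi(P(\A_k)). $$
\end{lem}

\begin{proof}
Let $E/k$ be a finite Galois extension which splits $T$ and $P$, and identify $T_E$ with $\Gm^d$. The inverse image of $T(k)V$ under the norm $T(\A_E)\to T(\A_k)$ is an open subgroup containing $(E^\times)^d$. Hence it contains $J^d$ for some $J$ as in Theorem \ref{cft}. Take $L$ as in part (1) of that theorem, and enlarge it so that $L/k$ is Galois, with group $\Gamma$. By transitivity of norms,
\begin{equation}\label{norm}
N_{L/k}(T(\A_L))\subset T(k)V .
\end{equation}

For $R=T$ or $P$, there is an exact sequence of $\Gamma$-modules
$$ 1\to R(L)\to R(\A_L)\to\Hom(R^*,C_L)\to 1 . $$
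Theorem \ref{cft} (3) then gives a homomorphism
$$ \theta_R:\ R(\A_k)\longrightarrow\widehat H^0(\Gamma,\Hom(R^*,C_L))\cong\Hom(H^2(\Gamma,R^*),\mathbb Q/\mathbb Z) $$
which sends $(t_v)$ to $b\mapsto\sum_v\inv_v(b(t_v))$. The exact sequence shows that $\theta_T$ has kernel $T(k)\cdot N_{L/k}(T(\A_L))$. It also shows that $\theta_P$ is surjective, since $H^1(\Gamma,P(L))=0$ by Hilbert 90.

Let $B$ be the inflation of the finite group $\ker[\phi^*:H^2(\Gamma,T^*)\to H^2(\Gamma,P^*)]$, and let $t\in T(\A_k)^B$. Then $\theta_T(t)$ vanishes on this kernel. Since $\mathbb Q/\mathbb Z$ is divisible and $\theta_P$ is surjective, there is $p\in P(\A_k)$ with
$$ \theta_T(t)=\theta_P(p)\circ\phi^*=\theta_T(\phi(p)). $$
Thus $t\phi(p)^{-1}$ lies in $\ker(\theta_T)$, which is contained in $T(k)V$ by (\ref{norm}).
\end{proof}

For the rest of this section, let $X$ be any smooth geometrically integral variety over $k$, let $U$ be a dense open subset of $X$, and let
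$$ f:U\longrightarrow T $$
be any morphism to a torus. Script letters denote separated models of finite type over a ring of $S$-integers. Statements about almost all primes do not depend on the choice of these models.

Let $P$ be the quasi-trivial torus whose character module is the group $\Div_{X_{\bar k}\setminus U_{\bar k}}(X_{\bar k})$ of divisors supported outside $U_{\bar k}$. Let $\phi:P\to T$ be dual to
$$ T^*\longrightarrow P^*, \ \ \ m\mapsto\dv(m\circ f). $$
Choose representatives $D_1,\dots,D_r$ for the Galois orbits of the prime divisors in $P^*$, and let $k_i\subset\bar k$ be the field of definition of $D_i$. Then $P=\prod_{i=1}^r\Res_{k_i/k}(\Gm)$, and $\phi$ induces homomorphisms
$$ \phi_i:\A_{k_i}^\times\longrightarrow T(\A_k) \ \ \ (1\leq i\leq r). $$

The next two lemmas show that $\phi$ controls both the poles of the classes $f^*b$ and the values of $f$ near the boundary. The first one is standard (compare \S 1.6 in \cite{CTS87}).

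\begin{lem}\label{br}
If $b\in H^2(k,T^*)$ satisfies $\phi^*b=0$ in $H^2(k,P^*)$, then $f^*b\in\Br_1(U)$ is the restriction of an element of $\Br_1(X)$.
\end{lem}

\begin{proof}
Let $j:U\to X$ be the inclusion. As $X$ is smooth, there is an exact sequence of \'etale sheaves
$$ 1\to\mathbb G_{m,X}\to j_*\mathbb G_{m,U}\xrightarrow{\dv}\mathcal D\to 0, $$
where $\mathcal D$ is the sheaf of divisors supported outside $U$, so that $H^0(X_{\bar k},\mathcal D)=P^*$. The edge maps $H^2(k,H^0(X_{\bar k},\mathcal F))\to H^2(X,\mathcal F)$ are functorial in the sheaf $\mathcal F$. Therefore $b$ and $f^*:T^*\to\bar k[U]^\times$ define a class in $H^2(X,j_*\mathbb G_{m,U})$ which restricts to $f^*b$ on $U$, and whose image in $H^2(X,\mathcal D)$ comes from $\phi^*b=0$. This class lifts to $\Br(X)$. The lift lies in $\Br_1(X)$ because $\Br(X_{\bar k})\to\Br(U_{\bar k})$ is injective (see \S 3.5 in \cite{CTSk}).
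\end{proof}

\begin{lem}\label{loc}
Fix $i$. For almost all primes $v$ of $k$ and every prime $w$ of $k_i$ above $v$ with $(k_i)_w=k_v$, there is
$$ y\in U(k_v)\cap\mathcal X(O_v) \ \ \ \text{with} \ \ \ f(y)\in\phi_i(\varpi_w)\cdot\mathcal T(O_v). $$
\end{lem}

\begin{proof}
We work over $k_i$, where $D_i$ is a geometrically integral divisor. Let $\lambda:\Gm\to T_{k_i}$ be the cocharacter dual to $m\mapsto\ord_{D_i}(m\circ f)$. It is the restriction of $\phi$ to the factor $\Gm$ of $P_{k_i}$ indexed by $D_i$. Hence $\phi_i(\varpi_w)=\lambda(\varpi_w)$ in $T(k_v)=T((k_i)_w)$.

Choose an open neighbourhood $Y\subset X_{k_i}$ of the generic point of $D_i$, so small that $Y\setminus D_i\subset U_{k_i}$ and that $Y\cap D_i$ is the zero fiber of a smooth morphism $z:Y\to\mathbb A^1$. Put $g=f\cdot\lambda(z)^{-1}$ on $Y\setminus D_i$. For each $m\in T^*$, the function $m\circ g$ has trivial divisor on $Y_{\bar k}$ and so is a unit. Thus $g$ extends to a morphism $Y\to T_{k_i}$.

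For almost all $w$, the inclusion of $Y$ and the morphisms $g$ and $z$ extend to models over $O_w=O_v$, with $z$ still smooth. A geometrically integral variety has points modulo almost all primes by the Lang-Weil estimates in \cite{LW}. So we may also assume that the fiber $z=0$ has a point over the residue field of $w$. The smooth $O_w$-scheme $z=\varpi_w$ has the same special fiber, and Hensel's lemma gives $y\in\mathcal Y(O_w)$ with $z(y)=\varpi_w$. Then $y\in U(k_v)\cap\mathcal X(O_v)$, and $f(y)=\lambda(\varpi_w)g(y)$ with $g(y)\in\mathcal T(O_v)$.
\end{proof}

We can now produce adelic points of $U$ whose images in $T$ are nearly rational.

\begin{prop}\label{key}
Let $V$ be an open subgroup of $T(\A_k)$, and let $W$ be an open subset of $X(\A_k)$ which meets $X(\A_k)^{\Br_1(X)}$. Then there is $u\in U(\A_k)\cap W$ with $f(u)\in T(k)V$.
\end{prop}

\begin{proof}
Fix $x=(x_v)\in W\cap X(\A_k)^{\Br_1(X)}$. Let $B$ be the finite group attached to $\phi$ and $V$ by Lemma \ref{rel}. For each $b\in B$, extend $f^*b$ to $\xi_b\in\Br_1(X)$ by Lemma \ref{br}. After shrinking $W$, we may assume that
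$$ x\in W=\prod_{v\in S}W_v\times\prod_{v\notin S}\mathcal X(O_v), $$
where $S\supset\infty_k$ is finite, the $W_v$ are open, and the following conditions hold:

i) For $v\notin S$, one has $\mathcal U(O_v)\neq\emptyset$, $\mathcal U(O_v)\subset\mathcal X(O_v)$ and $f(\mathcal U(O_v))\subset\mathcal T(O_v)\subset V$. Moreover, the conclusion of Lemma \ref{loc} holds at $v$ for all $i$.

ii) Each $\xi_b$ vanishes on $\mathcal X(O_v)$ for $v\notin S$, and is constant on $W_v$ for $v\in S$.

Since $X$ is smooth, $U(k_v)$ is dense in $X(k_v)$. Choose $a_v\in U(k_v)\cap W_v$ for $v\in S$ and $a_v\in\mathcal U(O_v)$ for $v\notin S$. Then $a=(a_v)$ lies in $U(\A_k)\cap W$, and ii) gives
$$ \sum_v\inv_v(b(f(a_v)))=\sum_v\inv_v(\xi_b(a_v))=\sum_v\inv_v(\xi_b(x_v))=0 \ \ \ \text{for all } b\in B. $$
By Lemma \ref{rel}, there are ideles $p_i\in\A_{k_i}^\times$ such that $f(a)\prod_i\phi_i(p_i)\in T(k)V$.

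The subgroup $J_i=\phi_i^{-1}(T(k)V)$ of $\A_{k_i}^\times$ is open and contains $k_i^\times$. By Theorem \ref{cft} (2), we can choose primes $w_i$ of $k_i$ above pairwise distinct primes $v_i\notin S$ such that $(k_i)_{w_i}=k_{v_i}$ and $\varpi_{w_i}\in p_iJ_i$. Let $u$ be obtained from $a$ by replacing each $a_{v_i}$ with the point given by Lemma \ref{loc} for $w_i$. Then $u\in U(\A_k)\cap W$, and i) gives
$$ f(u)\ \in\ f(a)\prod_{i=1}^r\phi_i(\varpi_{w_i})\cdot V\ \subset\ f(a)\prod_{i=1}^r\phi_i(p_i)\cdot T(k)V\ =\ T(k)V, $$
which proves the proposition.
\end{proof}

\section{Proof of main Theorem \ref{main}}\label{pf}

Let $G$ and $X$ be as in Theorem \ref{main}. Take $\rho:H\to G$, $\psi:H\to T$ and $s:U\to H$ from Lemma \ref{z}. Then $U$ is a dense open subset of $X$, and \S\ref{tori} applies to
$$ f=\psi\circ s:\ U\longrightarrow T . $$

\begin{proof}[Proof of Theorem \ref{main}]
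Let $x=(x_\infty,x_f)\in X(\A_k)^{\Br_1(X)}$. Let $W=W_\infty\times W_f$, where $W_\infty$ is the connected component of $x_\infty$ in $X(k_\infty)$ and $W_f$ is an open neighbourhood of $x_f$ in $X(\A_k^f)$. We have to find a rational point in $W$.

The action of $H(\A_k^f)$ on $X(\A_k^f)$ through $\rho$ is continuous at $(1,x_f)$. So there are an open subgroup $K_f=\prod_{v\notin\infty_k}K_v$ of $H(\A_k^f)$ and an open neighbourhood $W_f'$ of $x_f$ with $\rho(K_f)\cdot W_f'\subset W_f$. For $v\in\infty_k$, let $K_v$ be the identity component of $H(k_v)$. Put $K=\prod_{v\in\Omega_k}K_v$ and $W'=W_\infty\times W_f'$. Then
\begin{equation}\label{stable}
\rho(K)\cdot W'\subset W .
\end{equation}

Each $\psi(K_v)$ is open in $T(k_v)$ because $\psi$ is smooth. Since $\ker(\psi)$ is connected, and torsors under connected groups over finite fields are trivial by Lang's theorem in \cite{Lang}, Hensel's lemma gives $\psi(K_v)=\psi(\mathcal H(O_v))=\mathcal T(O_v)$ for almost all $v$. Hence $V=\psi(K)$ is an open subgroup of $T(\A_k)$.

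Proposition \ref{key}, applied to $V$ and $W'$, provides $u\in U(\A_k)\cap W'$ and $\kappa\in K$ such that $t=\psi(\kappa)f(u)$ belongs to $T(k)$. Therefore $h=\kappa\cdot s(u)$ is an adelic point of $F=\psi^{-1}(t)$, and
$$ \rho(h)=\rho(\kappa)\cdot u\in W $$
by (\ref{stable}). In particular, the open subset $F(\A_k^f)\cap\rho^{-1}(W_f)$ of $F(\A_k^f)$ is not empty. By Corollary \ref{fiber}, it contains a point $\gamma\in F(k)$. By the same corollary, $\rho(F(k_\infty))$ is connected. It meets $W_\infty$, so it is contained in $W_\infty$. Hence $\rho(\gamma)\in G(k)\cap W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} M. Borovoi and C. Demarche, \emph{Manin obstruction to strong approximation for homogeneous spaces}, Comment. Math. Helv. \textbf{88} (2013), 1--54.

\bibitem{Cao} Y. Cao, \emph{Approximation forte pour les vari\'et\'es avec une action d'un groupe lin\'eaire}, Compos. Math. \textbf{154} (2018), 773--819; arXiv:1604.03386.

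\bibitem{CX} Y. Cao and F. Xu, \emph{Strong approximation with Brauer-Manin obstruction for toric varieties}, arXiv:1311.7655.

\bibitem{CX1} Y. Cao and F. Xu, \emph{Strong approximation with Brauer-Manin obstruction for groupic varieties}, arXiv:1507.04340.

\bibitem{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem{CTSk} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer-Grothendieck group}, Springer, 2021.

\bibitem{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer-Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem{D} C. Demarche, \emph{Le d\'efaut d'approximation forte dans les groupes lin\'eaires connexes}, Proc. London Math. Soc. \textbf{102} (2011), 563--597.

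\bibitem{Ha94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994), 221--260.

\bibitem{Ha08} D. Harari, \emph{Le d\'efaut d'approximation forte pour les groupes alg\'ebriques commutatifs}, Algebra Number Theory \textbf{2} (2008), 595--611.

\bibitem{Ko} R. E. Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. \textbf{49} (1982), 785--806.

\bibitem{Lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Neu} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

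\bibitem{Wei} D. Wei, \emph{Open descent and strong approximation}, arXiv:1604.00610.

\bibitem{WX} D. Wei and F. Xu, \emph{Integral points for groups of multiplicative type}, Adv. Math. \textbf{232} (2013), 36--56; arXiv:1004.2613.

\end{thebibliography}

\end{document}
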